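\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Lagrangian proof of 2D3C stability timescales]{A short Lagrangian proof of the stability timescales\\ for the 2D3C rotating stratified Boussinesq equations}
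\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Zotto, Melzi and Xiang proved that, in a vertical slice of a rotating stratified fluid, localized perturbations of size $\eps$ with zero potential vorticity stay small for a time of order $\eps^{-\frac43}$, and of order $\eps^{-2}$ if the buoyancy and Coriolis frequencies are within a factor of two. We give a short proof of both results. The displacement of the particles from their rest positions solves a semilinear oscillator equation with no loss of derivatives. One space-time estimate then gives the first timescale, and a Neumann series gives the second. The argument needs no localization of the data and works in $H^s$ for every $s>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In a rotating and stably stratified fluid, buoyancy opposes vertical displacements and the Coriolis force opposes horizontal ones. For perturbations of a linearly stratified rest state that depend only on $x=(x_1,x_3)\in\R^2$, the resulting oscillations are governed by the two-dimensional, three-component Boussinesq system \cite{XB,SBS}
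\begin{equation}\label{eq:2D3C}
\begin{cases}
\de_tu+(u\cdot\nabla)u+fe_3\times u+\nabla p=be_3,\\
\de_tb+u\cdot\nabla b+N^2u_3=0,\\
\nabla\cdot u=0.
\end{cases}\tag{2D3C}
\end{equation}
The unknowns are the velocity $u=(u_1,u_2,u_3)$, the buoyancy perturbation $b$ and the pressure $p$. The Coriolis parameter $f$ and the Brunt--V\"ais\"al\"a frequency $N$ are nonzero constants. With $\norm{g}_{H^s}:=\norm{(1-\Delta)^{s/2}g}_{L^2}$, we set
\[
m:=\min\{|N|,|f|\},\qquad M:=\max\{|N|,|f|\},\qquad E_s(t):=\norm{(u(t),|N|^{-1}b(t))}_{H^s}.
\]
An initial datum is \emph{well-prepared} if it is divergence free and the potential vorticity
\[
q:=N^2f\de_1u_2+f^2\de_3b+fJ(u_2,b),\qquad J(g,h):=\de_1g\,\de_3h-\de_3g\,\de_1h,
\]
vanishes at $t=0$.

Del Zotto, Melzi and Xiang \cite{DMX} showed that small well-prepared solutions outlive the time $\eps^{-1}$ provided by the local theory. The purpose of this paper is to give a simpler proof of their two theorems, which we obtain in the following form.

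\begin{theorem}\label{thm:43}
Let $s>2$ and $N^2\neq f^2$. There are $c_0=c_0(s)>0$ and $\eps_0=\eps_0(N,f,s)>0$ with the following property. For every well-prepared datum with $E_s(0)\le\eps\le\eps_0$, the unique solution of \eqref{eq:2D3C} belongs to $\cC([0,T_\eps];H^s(\R^2)^4)$ and satisfies
\begin{equation}\label{eq:stability}
\sup_{t\in[0,T_\eps]}E_s(t)\le\sqrt{\tfrac32}\,\eps,
\end{equation}
where $T_\eps:=c_0\Lambda_{N,f}\,\eps^{-\frac43}$ and $\Lambda_{N,f}:=(M-m)^{\frac13}(m/M)^{\frac83}$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $s>2$ and $M<2m$. There are $\tilde c_0,\tilde\eps_0>0$, depending only on $N,f,s$, such that for every well-prepared datum with $E_s(0)\le\eps\le\tilde\eps_0$ the same conclusion holds with $T_\eps:=\tilde c_0\,\eps^{-2}$.
\end{theorem}

Without rotation, the timescale $\eps^{-\frac43}$ is due to Elgindi and Widmayer \cite{EW} for localized data. Wan \cite{Wan} and Jurja and Ko \cite{JK} treat Sobolev data, and Jurja and Widmayer \cite{JW} reach $\eps^{-2}$ under stronger regularity and localization assumptions.

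\subsection{About the statements}
Theorems~\ref{thm:43} and~\ref{thm:2} contain \cite[Theorems 1.1 and 1.2]{DMX}. The differences are by-products of the method.

\paragraph{\it Regularity and localization}
In \cite{DMX} the data are small in $H^s\cap\dot B^3_{1,1}$, with $s>4$ in the first theorem and $s>5$ in the second. It is remarked there that Strichartz estimates would remove the Besov assumption from the first theorem, but would not give the second. Here both require only smallness in $H^s$, $s>2$.

\paragraph{\it Parameter dependence}
The value of $\Lambda_{N,f}$ reported in \cite{DMX} has the power $(m/M)^4$ in place of $(m/M)^{8/3}$. Theorem~\ref{thm:2} also covers the case $N^2=f^2$, where there is no dispersion.

\paragraph{\it Potential vorticity}
As in \cite{DMX}, the condition $q(0)=0$ can be relaxed to $\norm{q(0)}_{H^{s-1}}\le\eps^\gamma$, with $\gamma\ge\frac43$ and $\gamma\ge2$ respectively. The necessary changes are given in Appendix~\ref{app:PV}.

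\subsection{About the proofs}
In Eulerian variables the nonlinearity loses a derivative, so a normal form cannot be applied directly at the top order. The strategy of \cite{DMX} is therefore to bound $E_s$ through a blow-up criterion, and to estimate the Lipschitz norm by dispersive decay in homogeneous Besov spaces. For the timescale $\eps^{-2}$ this also requires $L^1$-based bounds on the pseudo-products produced by the normal form, and a commutator estimate for the non-oscillating mode.

We remove the loss of derivatives at the outset. Each particle has a rest position that can be read off from $(u_2,b)$, and $q=0$ says that the map from rest positions to actual positions preserves area. The displacement then solves a div--curl system whose nonlinear terms are Jacobians. This leads to an equation
\begin{equation}\label{eq:intro}
\dot z=\I\Omega z+Q(z)+O(\eps^3),\qquad \norm z_{H^s}=E_s+O(\eps^2),
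\end{equation}
in which $\Omega$ is self-adjoint with spectrum in $[m,M]$ and $Q$ is a \emph{bounded} quadratic map on $H^s$.

For Theorem~\ref{thm:2} nothing else about $\Omega$ or $Q$ is needed. The hypothesis $M<2m$ is the inequality $3\cdot\frac{M-m}2<\frac{M+m}2$, under which a Neumann series produces a cubic correction to $\norm z_{H^s}^2$. This replaces all the dispersive and multilinear analysis. For Theorem~\ref{thm:43} we insert into \eqref{eq:intro} one $L^1_tL^\infty_x$ estimate for $\e^{\I t\Omega}$, proved without frequency decomposition. The only outside results used are the four standard facts listed in Appendix~\ref{app:Sobolev} and the first derivative test for oscillatory integrals. No result of \cite{DMX} is used.

Several ingredients are borrowed. The two material coordinates and their relation to $q$ are known \cite{VD,XB,SBS}, and in \cite{DMX} they serve to propagate Sobolev norms of $q$. The view of Boussinesq systems as fluids attached to springs appears in \cite{Bre}. That Lagrangian variables remove the loss of derivatives goes back to Ebin and Marsden \cite{EM}. We do not need their theorem, only the identities of Cauchy and Weber, used as in Frisch and Zheligovsky \cite{FZ}. Normal forms for dispersive equations originate in \cite{Sha}. For the Burgers--Hilbert equation they were implemented through a change of the independent variable in \cite{HI} and through a corrected energy in \cite{HITW}. The absence of three-wave resonances for $M<2m$ is noted in \cite{RSS} and exploited in \cite{DMX}, and the Neumann series is a trilinear version of a classical way of solving Sylvester's equation \cite{BR}. Finally, Lemma~\ref{lem:kernel} is a variant of the angular van der Corput argument of \cite{DMX}, and Section~\ref{sec:generic} follows the Strichartz scheme of \cite{JK}, as suggested in \cite{DMX}.

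We write $O(\eps^k)$ for a number, or a function, whose modulus, or $H^s$ norm, is at most $C\eps^k$. This constant and those implicit in $\lesssim$ depend only on $N,f,s$, and never on time. A subscript, as in $\lesssim_s$, restricts the dependence to the parameter shown. A dot denotes $\de_t$.

\subsection{Outline of the paper}
Section~\ref{sec:linear} treats the linear flow, and Section~\ref{sec:nonlinear} sets up the bootstrap and derives \eqref{eq:intro}. Sections~\ref{sec:generic} and~\ref{sec:nonresonant}, which are independent of each other, complete the proofs of the two theorems. Appendix~\ref{app:Sobolev} collects the facts on Sobolev spaces. Appendix~\ref{app:PV}, which the main proofs do not use, deals with $q\neq0$.

\section{Linear dynamics}\label{sec:linear}

From now on, vectors have two components, indexed by $k\in\{1,3\}$, and $\nabla=(\de_1,\de_3)$. We write $h^\perp:=(-h_3,h_1)$ and $\curl h:=\de_1h_3-\de_3h_1=-\dv h^\perp$. The Leray projector $\PP$ is the Fourier multiplier that projects onto the direction $\xi^\perp$, so that $(1-\PP)h^\perp=(\PP h)^\perp$. In terms of
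\[
U:=(u_1,u_3),\qquad\zeta:=(f^{-1}u_2,N^{-2}b),\qquad A:=\operatorname{diag}(f^2,N^2),
\]
the system \eqref{eq:2D3C} becomes
\begin{equation}\label{eq:system}
(\de_t+U\cdot\nabla)U+\nabla p=A\zeta,\qquad(\de_t+U\cdot\nabla)\zeta=-U,\qquad\dv U=0,
\end{equation}
and we have
\begin{equation}\label{eq:dictionary}
E_s=\norm{(U,A^{\frac12}\zeta)}_{H^s},\qquad\det\nabla(\Id+\zeta)=1+\frac q{N^2f^2}.
\end{equation}
The linearization of \eqref{eq:system} gives $\ddot U+\PP AU=0$. Computing $A\xi^\perp\cdot\xi^\perp$, we find
\begin{equation}\label{eq:Omega}
\PP Aw=\Omega^2w\quad\text{if }\dv w=0,\qquad\text{where}\quad\Omega(\xi):=\frac{(N^2\xi_1^2+f^2\xi_3^2)^{\frac12}}{|\xi|}\in[m,M].
\end{equation}
We use the same letter for the symbol and the multiplier. The symbol is real and even, so $\Omega$ commutes with complex conjugation.

\subsection{Linear dispersion}
This subsection is needed only for Theorem~\ref{thm:43}. Assume $M>m$, fix $r>1$, and consider the integrable weight $\mu(\xi):=|\xi|^{-1}\langle\xi\rangle^{1-2r}$, where $\langle\xi\rangle^2=1+|\xi|^2$.

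\begin{lemma}\label{lem:kernel}
For $t\neq0$ and $x\in\R^2$, the kernel $K(t,x):=\int_{\R^2}\e^{\I x\cdot\xi+\I t\Omega(\xi)}\mu(\xi)\dd\xi$ satisfies
\[
|K(t,x)|\lesssim_r\delta:=\big((M-m)|t|\big)^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\rho\,n_\theta$ with $\rho\in\R$, $\theta\in[0,\pi]$ and $n_\theta=(\cos\theta,\sin\theta)$. Then
\begin{equation}\label{eq:polar}
K(t,x)=\int_0^\pi\e^{\I t\Omega(\theta)}\chi(x\cdot n_\theta)\dd\theta,\qquad\chi(y):=\int_\R\e^{\I\rho y}\langle\rho\rangle^{1-2r}\dd\rho.
\end{equation}
The integrable function $\langle\rho\rangle^{1-2r}=c_r\int_0^\infty\e^{-\lambda(1+\rho^2)}\lambda^{r-\frac32}\dd\lambda$ is a positive superposition of Gaussians. Hence $\chi$ is continuous, positive, and a decreasing function of $|y|$. It follows that $\theta\mapsto\chi(x\cdot n_\theta)$ has supremum and total variation at most $2\chi(0)$, for every $x$.

The phase $\Omega(\theta)=(N^2\cos^2\theta+f^2\sin^2\theta)^{\frac12}$ satisfies
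\[
|\Omega'|=\frac{M^2-m^2}{2\Omega}|\sin2\theta|\ge\frac{M-m}2|\sin2\theta|,\qquad\Omega''=\frac{m^2M^2}{\Omega^3}-\Omega,
\]
so $\Omega''$ has two zeros in $[0,\pi]$. Thus $\{|\sin2\theta|>\delta\}$ splits into at most four intervals on which $\Omega'$ is monotone and $|t\Omega'|\ge(2\delta)^{-1}$. By the first derivative test, that is, one integration by parts, the integral of $\e^{\I t\Omega}$ over any subinterval of these is at most $8\delta$ in modulus. The remaining set has measure at most $\pi\delta$. Therefore $|\int_0^\theta\e^{\I t\Omega}|\le36\delta$ for all $\theta\in[0,\pi]$, and an integration by parts in \eqref{eq:polar} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:strichartz}
For all $T>0$ and $\phi\in H^r$,
\[
\int_0^T\norm{\e^{\I t\Omega}\phi}_{L^\infty}\dd t\lesssim_r(M-m)^{-\frac14}\,T^{\frac34}\norm\phi_{H^r}.
\]
\end{proposition}

\begin{proof}
The map $t\mapsto\e^{\I t\Omega}\phi$ is continuous with values in the bounded continuous functions. The left-hand side is therefore the supremum, over step functions $x(t)\in\R^2$ and $c(t)\in\mathbb C$ with $|c|\le1$, of the modulus of
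\[
\int_0^Tc(t)(\e^{\I t\Omega}\phi)(x(t))\dd t=\frac1{4\pi^2}\int_{\R^2}\hat\phi\,S\dd\xi,\qquad S(\xi):=\int_0^Tc(t)\e^{\I x(t)\cdot\xi+\I t\Omega(\xi)}\dd t.
\]
We conclude by the Cauchy--Schwarz inequality, since $\mu^{-1}\le\langle\xi\rangle^{2r}$ and, by Lemma~\ref{lem:kernel},
\[
\int_{\R^2}|S|^2\mu\dd\xi\le\int_0^T\!\!\int_0^T|K(t-\tau,x(t)-x(\tau))|\dd t\dd\tau\lesssim_r(M-m)^{-\frac12}\,T^{\frac32}.\qedhere
\]
\end{proof}

\section{Nonlinear dynamics}\label{sec:nonlinear}

\subsection{Bootstrap argument}
By the local theory \ref{S:local} and the continuity of $E_s$, both theorems follow from the next statement.

\begin{proposition}\label{prop:bootstrap}
In the setting of Theorem~\ref{thm:43} or Theorem~\ref{thm:2}, suppose that the solution exists on $[0,T]$, where $T\le T_\eps$, and that
\begin{equation}\label{eq:bootstrap}
E_s(t)\le2\eps\qquad\text{for all }t\in[0,T].
\end{equation}
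Then $E_s^2(t)\le\frac32\eps^2$ for all $t\in[0,T]$.
\end{proposition}

\subsection{The equation for the displacement}
All nonlinear terms will be expressed through one bilinear operator on scalar functions,
\[
\Gamma(g,h):=\PP(g\nabla h).
\]
It loses no derivative, because $\Gamma(g,h)$ is divergence free and its curl is $J(g,h)$. Indeed, by Plancherel's theorem and the product estimate \ref{S:product},
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\norm{\Gamma(g,h)}_{H^s}&\lesssim_s\norm{g\nabla h}_{L^2}+\norm{J(g,h)}_{H^{s-1}}\\
&\lesssim_s\norm{\nabla g}_{L^\infty}\norm h_{H^s}+\norm g_{H^s}\norm{\nabla h}_{L^\infty}\lesssim_s\norm g_{H^s}\norm h_{H^s}.
\end{aligned}
\end{equation}
Consequently the formulas
\begin{equation}\label{eq:Q}
F(w,v):=-\PP A\,\Gamma(w_1,w_3)^\perp-\I\Omega\sum_k\Gamma(v_k,w_k),\qquad Q(z):=F(\Omega^{-1}\im z,\re z)
\end{equation}
define a bounded real-quadratic map $Q$ on $\cH:=H^s(\R^2;\mathbb C^2)$.

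\begin{proposition}\label{prop:oscillator}
Let a solution with well-prepared datum satisfy \eqref{eq:bootstrap}, with $\eps$ small in terms of $N,f,s$. Then there is $z\in\cC^1([0,T];\cH)$ such that
\begin{equation}\label{eq:z}
\dot z=\I\Omega z+Q(z)+O(\eps^3),\qquad\norm z_{H^s}=E_s+O(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the displacement.}
By \eqref{eq:system}, the diffeomorphism $\Id+\zeta(t)$ is transported by $U$. Its inverse $X(t)=\Id+\eta(t)$ therefore satisfies
\[
\eta=-\zeta\circ X,\qquad\dot\eta=U\circ X,\qquad\ddot\eta+A\eta=-(\nabla p)\circ X.
\]
These identities hold pointwise, since $U$ and $\zeta$ are $\cC^1$ in $(t,x)$. By the first two and \ref{S:group}, we have $\eta\in\cC^1([0,T];H^s)$, and Lemma~\ref{lem:composition} gives
\begin{equation}\label{eq:energy}
\norm{(\dot\eta,A^{\frac12}\eta)}_{H^s}=E_s+O(\eps^2).
\end{equation}
In particular $\eta,\dot\eta=O(\eps)$.

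\emph{Step 2: the gradient part.}
Since $\dv U=0$, the determinant $\det\nabla X=1+\dv\eta+J(\eta_1,\eta_3)$ does not depend on time. It equals $1$ by \eqref{eq:dictionary}, because $q(0)=0$. In other words, $\eta-(\eta_1\nabla\eta_3)^\perp$ is divergence free. Applying $1-\PP$, we get
\begin{equation}\label{eq:constraint}
\eta=w+\Gamma(\eta_1,\eta_3)^\perp,\qquad w:=\PP\eta.
\end{equation}

\emph{Step 3: the divergence-free part.}
Multiplying the equation for $\ddot\eta_k$ by $\nabla X_k=e_k+\nabla\eta_k$ and summing over $k$ gives Weber's identity
\[
\de_t\Big(\dot\eta+\sum_k\dot\eta_k\nabla\eta_k\Big)+A\eta=\nabla\Big(\tfrac12|\dot\eta|^2-\tfrac12A\eta\cdot\eta-p\circ X\Big).
\]
We integrate it in time and apply $\PP$, which removes the right-hand side. This shows that
\begin{equation}\label{eq:momentum}
v:=\dot w+\sum_k\Gamma(\dot\eta_k,\eta_k)\quad\text{lies in }\cC^1([0,T];H^s),\quad\text{with}\quad\dot v=-\PP A\eta.
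\end{equation}

\emph{Step 4: conclusion.}
Set $z:=v+\I\Omega w$. By \eqref{eq:Omega}, \eqref{eq:constraint} and \eqref{eq:momentum},
\[
\dot z=-\Omega^2w-\PP A\,\Gamma(\eta_1,\eta_3)^\perp+\I\Omega v-\I\Omega\sum_k\Gamma(\dot\eta_k,\eta_k)=\I\Omega z+F(\eta,\dot\eta).
\]
Applying \eqref{eq:Gamma} to \eqref{eq:constraint}, to its time derivative and to \eqref{eq:momentum}, we find $(\eta,\dot\eta)=(w,v)+O(\eps^2)$. Hence $F(\eta,\dot\eta)=F(w,v)+O(\eps^3)=Q(z)+O(\eps^3)$. Finally, $v$ and $w$ are real and $\dv w=0$, so \eqref{eq:Omega} gives $\norm z_{H^s}=\norm{(v,A^{\frac12}w)}_{H^s}$. By \eqref{eq:energy}, this is $E_s+O(\eps^2)$.
\end{proof}

\section{Bootstrap in the generic regime}\label{sec:generic}

Here we combine \eqref{eq:z} with Proposition~\ref{prop:strichartz}.

\begin{proof}[Proof of Proposition~\ref{prop:bootstrap} for $T_\eps=c_0\Lambda_{N,f}\,\eps^{-\frac43}$]
Let
\[
Y:=\int_0^T\norm{\dot z-\I\Omega z}_{H^s}\dd t<\infty,\qquad D(t):=\norm{\nabla z(t)}_{L^\infty}+m\norm{\nabla\Omega^{-1}z(t)}_{L^\infty}.
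\]
The group $\e^{\I t\Omega}$ is unitary on $\cH$, and $m\Omega^{-1}$ is a contraction commuting with it. Duhamel's formula and Proposition~\ref{prop:strichartz} with $r=s-1$ therefore give
\[
\norm{z(t)}_{H^s}\le\norm{z(0)}_{H^s}+Y,\qquad\int_0^TD(t)\dd t\lesssim_s(M-m)^{-\frac14}\,T^{\frac34}(\eps+Y).
\]
Since $\norm z_{H^s}\le3\eps$, the second inequality in \eqref{eq:Gamma} yields $\norm{Q(z)}_{H^s}\lesssim_s(M/m)^2\eps D$. Using \eqref{eq:z} and $T\le T_\eps$, we obtain
\[
Y\le C_s\Big(\frac Mm\Big)^2(M-m)^{-\frac14}\,T^{\frac34}\eps\,(\eps+Y)+O(\eps^3)\,T\le C_sc_0^{\frac34}(\eps+Y)+O(\eps^{\frac53}).
\]
Choose $c_0$ so that $C_sc_0^{3/4}\le\frac1{11}$. For small $\eps$ we then have $Y\le\frac15\eps$, and so
\[
E_s(t)\le\tfrac65\eps+O(\eps^2)\le\sqrt{\tfrac32}\,\eps.\qedhere
\]
\end{proof}

\section{Bootstrap in the non-resonant regime}\label{sec:nonresonant}

We now assume $M<2m$ and cancel the cubic term in the energy balance for \eqref{eq:z}. The correction is supplied by the following lemma.

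\begin{lemma}\label{lem:neumann}
Let $\sigma\in\{\pm1\}^3$. On the Banach space of bounded complex trilinear forms on $\cH$, the operator
\[
(L_\sigma B)(g_1,g_2,g_3):=\sigma_1B(\Omega g_1,g_2,g_3)+\sigma_2B(g_1,\Omega g_2,g_3)+\sigma_3B(g_1,g_2,\Omega g_3)
\]
is invertible.
\end{lemma}

\begin{proof}
The operator $\Omega-\frac{M+m}2$ has norm at most $\frac{M-m}2$ on $\cH$. Thus $L_\sigma$ differs from the scalar $(\sigma_1+\sigma_2+\sigma_3)\frac{M+m}2$ by an operator of norm at most $3\cdot\frac{M-m}2<\frac{M+m}2$. Since $|\sigma_1+\sigma_2+\sigma_3|\ge1$, the Neumann series for $L_\sigma^{-1}$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bootstrap} for $T_\eps=\tilde c_0\,\eps^{-2}$]
Write $z_+:=z$, $z_-:=\bar z$ and $Z_\sigma:=(z_{\sigma_1},z_{\sigma_2},z_{\sigma_3})$. By \eqref{eq:Gamma} and \eqref{eq:Q}, the quantity $2\re\langle Q(z),z\rangle_{H^s}$ is a sum of bounded real trilinear forms evaluated at $\re z=\frac12(z_++z_-)$ and $\im z=\frac1{2\I}(z_+-z_-)$. We extend these forms complex-linearly and expand. Then \eqref{eq:z} gives
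\[
\frac{\dd}{\dd t}\norm z_{H^s}^2=2\re\langle Q(z),z\rangle_{H^s}+O(\eps^4)=\sum_{\sigma\in\{\pm1\}^3}C_\sigma(Z_\sigma)+O(\eps^4),
\]
where the $C_\sigma$ are bounded complex trilinear forms depending only on $N,f,s$. Let $B_\sigma:=L_\sigma^{-1}C_\sigma$. Since $\dot z_\pm=\pm\I\Omega z_\pm+O(\eps^2)$, we have
\[
\frac{\dd}{\dd t}B_\sigma(Z_\sigma)=\I\,C_\sigma(Z_\sigma)+O(\eps^4),\qquad\text{hence}\qquad\frac{\dd}{\dd t}\Big(\norm z_{H^s}^2+\I\sum_\sigma B_\sigma(Z_\sigma)\Big)=O(\eps^4).
\]
We integrate in time and use $B_\sigma(Z_\sigma)=O(\eps^3)$ and $\norm z_{H^s}^2=E_s^2+O(\eps^3)$. This gives
\[
E_s^2(t)\le\eps^2+C\eps^3+C\eps^4T\le(1+C\eps+C\tilde c_0)\,\eps^2\le\tfrac32\eps^2,
\]
provided $\tilde c_0$ and $\tilde\eps_0$ are small.
\end{proof}

\appendix

\section{Sobolev spaces and changes of variables}\label{app:Sobolev}

We use the following standard facts on $\R^2$, for real $s>2$.

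\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S:local}\emph{Local theory.} A divergence-free datum in $H^s$ generates a unique maximal solution of \eqref{eq:2D3C} in $\cC([0,T_*);H^s)$, with $\de_tu,\de_tb,\nabla p\in\cC([0,T_*);H^{s-1})$. If $T_*<\infty$, then $E_s$ is unbounded on $[0,T_*)$. This is the classical energy method for the Euler equations \cite{KP,MB}, to which the Coriolis and buoyancy forces add only bounded linear terms. It is also the starting point of \cite{DMX}.

\item\label{S:product}\emph{Products} \cite[Corollary 2.86]{BCD}. For $r>0$,
\[
\norm{gh}_{H^r}\lesssim_r\norm g_{L^\infty}\norm h_{H^r}+\norm g_{H^r}\norm h_{L^\infty}.
\]

\item\label{S:group}\emph{Composition} \cite{IKT}; see also \cite[Section 1]{Inci}. The set
\[
\cD^s:=\{\Psi:\Psi-\Id\in H^s,\ \det\nabla\Psi>0\}
\]
is a topological group of $\cC^1$ diffeomorphisms. For $0\le r\le s$, the map $(g,\Psi)\mapsto g\circ\Psi$ is continuous from $H^r\times\cD^s$ to $H^r$.

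\item\label{S:transport}\emph{Transport.} If $V,h\in\cC([0,1];H^s)$ and $\de_\lambda h+V\cdot\nabla h=0$, then
\[
\norm{h(\lambda)}_{H^s}\le\norm{h(\lambda')}_{H^s}\exp\Big(C_s\Big|\int_{\lambda'}^\lambda\norm V_{H^s}\Big|\Big),\qquad\lambda,\lambda'\in[0,1].
\]
This is the usual energy estimate, based on the commutator bound of \cite{KP}.
\end{enumerate}

They imply that a change of variables close to the identity almost preserves the $H^s$ norm.

\begin{lemma}\label{lem:composition}
If $\norm\zeta_{H^s}$ is small enough in terms of $s$, then $\Id+\zeta\in\cD^s$ and, for every scalar or vector-valued $g\in H^s$,
\[
\big|\,\norm{g\circ(\Id+\zeta)^{-1}}_{H^s}-\norm g_{H^s}\big|\lesssim_s\norm\zeta_{H^s}\norm g_{H^s}.
\]
\end{lemma}

\begin{proof}
By Sobolev embedding, $\Psi_\lambda:=\Id+\lambda\zeta$ belongs to $\cD^s$ for $\lambda\in[0,1]$. By \ref{S:group}, the functions $h(\lambda):=g\circ\Psi_\lambda^{-1}$ and $V(\lambda):=\zeta\circ\Psi_\lambda^{-1}$ are continuous in $H^s$. Differentiating $h(\lambda)\circ\Psi_\lambda=g$ gives $\de_\lambda h+V\cdot\nabla h=0$. In the case $g=\zeta$ we have $h=V$, so \ref{S:transport} and a continuity argument give $\norm{V(\lambda)}_{H^s}\le2\norm\zeta_{H^s}$. For general $g$, it now follows from \ref{S:transport} that $\norm{h(1)}_{H^s}$ and $\norm g_{H^s}$ differ by a factor of at most $\exp(2C_s\norm\zeta_{H^s})$.
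\end{proof}

\section{Small potential vorticity}\label{app:PV}

A small nonzero potential vorticity adds a time-independent term to the displacement.

\begin{proposition}
Theorems~\ref{thm:43} and~\ref{thm:2} remain true if $q(0)=0$ is replaced by $\norm{q(0)}_{H^{s-1}}\le\eps^\gamma$, with $\gamma\ge\frac43$ and $\gamma\ge2$ respectively, and $c_0$ is allowed to depend on $N,f,s$.
\end{proposition}

\begin{proof}
We return to Step 2 in the proof of Proposition~\ref{prop:oscillator}. The function $\kappa:=\dv\eta+J(\eta_1,\eta_3)$ is still independent of time, and $\norm\kappa_{H^{s-1}}\lesssim\eps$. By \eqref{eq:dictionary},
\[
\kappa=-(Nf)^{-2}(1+\kappa)\;q(0)\circ X(0).
\]
By linearity and the continuity in \ref{S:group} at $(0,\Id)$, composition with maps near $\Id$ is uniformly bounded on the algebra $H^{s-1}$. Hence $\norm\kappa_{H^{s-1}}\lesssim\eps^\gamma$.

The field $g:=(1-\PP)\eta-\Gamma(\eta_1,\eta_3)^\perp=O(\eps)$ is curl free with divergence $\kappa$, so it does not depend on time. Neither does $\eta^*:=g-\Omega^{-2}\PP Ag$, which satisfies
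\[
\eta^*=O(\eps),\qquad\norm{\nabla\eta^*}_{H^{s-1}}\lesssim\eps^\gamma,\qquad\PP A\eta^*=0.
\]
With the new definition $w:=\PP(\eta-\eta^*)$, identity \eqref{eq:constraint} becomes $\eta=\eta^*+w+\Gamma(\eta_1,\eta_3)^\perp$. Both \eqref{eq:momentum} and the equation $\dot z=\I\Omega z+F(\eta,\dot\eta)$ are unchanged, and $(\eta,\dot\eta)=(w+\eta^*,v)+O(\eps^2)$.

The operator $\Gamma$ is antisymmetric, because $\PP\nabla=0$. So the first inequality in \eqref{eq:Gamma} bounds the $H^s$ norms of both $\Gamma(h,\eta^*_k)$ and $\Gamma(\eta_k^*,h)$ by $C\eps^\gamma\norm h_{H^s}$. Moreover $\langle A\eta^*,w\rangle_{H^s}=0$. Therefore \eqref{eq:z} is replaced by
\[
\dot z=\I\Omega z+Q(z)+O(\eps^3)+O(\eps^{1+\gamma}),\qquad E_s^2=\norm z_{H^s}^2+\norm{A^{\frac12}\eta^*}_{H^s}^2+O(\eps^3).
\]
In particular $\norm{z(0)}_{H^s}\le\eps+O(\eps^2)$, and $E_s^2$ and $\norm z_{H^s}^2$ have the same increments up to $O(\eps^3)$.

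If $\gamma\ge2$, the argument of Section~\ref{sec:nonresonant} now applies as before. If $\gamma\ge\frac43$, the bound for $Y$ in Section~\ref{sec:generic} acquires the term $C\eps^{1+\gamma}T\le Cc_0\Lambda_{N,f}\,\eps$. After decreasing $c_0$ we still have $Y\le\frac15\eps$, and then
\[
E_s^2(t)\le\eps^2+2\norm{z(0)}_{H^s}Y+Y^2+O(\eps^3)\le\tfrac{36}{25}\eps^2+O(\eps^3)\le\tfrac32\eps^2.\qedhere
\]
\end{proof}

\end{document}
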